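\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\PM}{PerfMatch}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sign}{sign}
\newcommand{\cM}{\mathcal M}
\newcommand{\pfmax}{\pf_{\max}}

\title{A Short Proof of the Optimal Genus Bound\\ for the Pfaffian Number of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Galluccio--Loebl and Tesler, \(4^g\) Pfaffians suffice to
express the perfect-matching polynomial of any graph of orientable genus
\(g\). Pant and Singh proved that some such graphs need at least
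\((8/3)^g\), and asked for the true growth rate. We give a short proof of
their theorem which yields the optimal bound \(4^g\). The proof applies the
pigeonhole principle to the rungs of a long M\"obius ladder, and uses no
determinants and no enumeration of sign matrices. The value \(4^g\) is
attained by cubic bipartite matching-covered graphs of genus exactly \(g\).
\end{abstract}

\section{Introduction}

Throughout, a graph is finite and has neither loops nor parallel edges. A
\emph{perfect matching} of a graph \(G\) is a set of edges covering each
vertex exactly once, and \(\cM(G)\) is the set of all of them. With one
variable \(x_e\) per edge, the \emph{perfect-matching polynomial} is
\[
    \PM(G)=\sum_{M\in\cM(G)}\prod_{e\in M}x_e .
\]
For bipartite graphs this is a permanent, and evaluating it is
\(\#P\)-hard~\cite{Valiant}.

A signed version is easy to evaluate. Number the vertices
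\(1,\ldots,2n\) and let \(D\) be an orientation of \(G\). If the edges of a
perfect matching \(M\) are directed \(u_1\to v_1,\ldots,u_n\to v_n\), let
\(\sign_D(M)\) be the sign of the permutation
\((u_1,v_1,\ldots,u_n,v_n)\); the order of the edges is immaterial. The
Pfaffian of the weighted skew-adjacency matrix \(A_D\) is
\[
    \Pf(A_D)=\sum_{M\in\cM(G)}\sign_D(M)\prod_{e\in M}x_e .
\]
The \emph{Pfaffian number} \(\pf(G)\) is the least \(k\ge1\) for which
\begin{equation}\label{eq:rep}
    \PM(G)=\sum_{i=1}^k c_i\Pf(A_{D_i})
\end{equation}
holds with some orientations \(D_i\) and real numbers \(c_i\).

Kasteleyn~\cite{Kasteleyn67} showed that planar graphs have Pfaffian
number \(1\). More generally, let \(\gamma(G)\) be the \emph{orientable
genus} of \(G\), the least number of handles that must be added to the
sphere to embed \(G\). Galluccio and Loebl~\cite{GL} and
Tesler~\cite{Tesler} proved Kasteleyn's assertion that every graph
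satisfies
\begin{equation}\label{eq:upper}
    \pf(G)\le 4^{\gamma(G)} .
\end{equation}

Lower bounds came later. Norine~\cite{Norine} ruled out the Pfaffian
numbers \(2\), \(3\) and \(5\), and Miranda and Lucchesi~\cite{ML} found a
graph with Pfaffian number \(6\). Loebl and Masbaum~\cite{LM} proved that
\(4^g\) is optimal in the analogous formula for the Ising partition
function. Their theorem requires all the orientations to agree on certain
vertex gadgets, so it does not bound \(\pf\). Junchaya, Miranda, and
Lucchesi~\cite{JML} showed that \(\pf\) is unbounded. Pant and
Singh~\cite{PS} then considered
\[
    \pfmax(g):=\max\{\pf(G):\gamma(G)\le g\},
\]
and their main theorem is that \(\pfmax(g)\ge(8/3)^g\) for every
\(g\ge1\). They left open where between \(8/3\) and \(4\) the growth rate
lies. We prove their theorem in the following sharp form.

\begin{theorem}\label{thm:main}
For every \(g\ge1\), some graph of orientable genus at most \(g\) has
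Pfaffian number at least \(4^g\). Hence, by \eqref{eq:upper},
\[
    \pfmax(g)=4^g .
\]
\end{theorem}

The proof in \cite{PS} uses \(g\) disjoint copies of \(K_{3,3}\). It
converts Pfaffians into determinants, finds by case analysis how many of
the \(512\) sign matrices of order three have nonzero permanent and how
many have nonzero determinant, and then double counts over block diagonal
matrices. These graphs cannot give \(4^g\), since Pant and Singh later
showed that two copies of \(K_{3,3}\) have Pfaffian number
\(13\)~\cite{PSodd}.

Our starting point is that the genus does not limit the size of the graph.
We replace \(K_{3,3}\), which is the M\"obius ladder with three rungs, by a
very long M\"obius ladder. Given fewer than \(4^g\) orientations, two rungs
of each ladder look alike to all of them. This yields four perfect
matchings of the ladder among which every orientation has an odd one out.
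Some choice of odd ones out, one per ladder, is made by no orientation,
and one signed sum of coefficients then contradicts \eqref{eq:rep}. The
lower bound is proved from the definition of \(\sign_D\) alone.

Pant and Singh also obtain their bound for cubic bipartite graphs that are
\emph{matching-covered}, meaning connected with every edge in a perfect
matching. This refinement carries over. We do not need the additivity of
genus or the invariance of \(\pf\) under bisubdivision, both of which are
used in \cite{PS}.

\begin{theorem}\label{thm:cubic}
For every \(g\ge1\), there is a cubic bipartite matching-covered graph
\(G_g\) with \(\gamma(G_g)=g\) and \(\pf(G_g)=4^g\).
\end{theorem}

The price is that our graphs have doubly exponentially many vertices in
\(g\). They therefore do not give the further bounds of \cite{PS} in terms
of the number of vertices, which we treat separately.

Section~\ref{sec:prelim} lists three facts about signs.
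Section~\ref{sec:lower} contains the pigeonhole argument.
Section~\ref{sec:consequences} deduces Theorems~\ref{thm:main}
and~\ref{thm:cubic}, and ends with an independent supplement on complete
bipartite and complete graphs.

\section{Preliminaries}\label{sec:prelim}

Comparing coefficients, \eqref{eq:rep} says that
\begin{equation}\label{eq:coeff}
    1=\sum_{i=1}^k c_i\sign_{D_i}(M)
    \qquad\text{for every }M\in\cM(G).
\end{equation}
Renumbering the vertices multiplies all signs by one common factor
\(\pm1\), so we may number them as we like. The following facts are
standard.

\begin{itemize}
\item[(S1)] Reversing an edge changes the sign of exactly those perfect
matchings that contain it.
\item[(S2)] If the vertices are divided into consecutively numbered blocks
and \(M\) is a union of perfect matchings of the blocks, then the sign of
\(M\) is the product of their signs.
\item[(S3)] If every edge is directed towards its larger end, then the sign
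of \(M\) is \((-1)^{q}\), where \(q\) counts the pairs of edges
\(uv,u'v'\in M\) that \emph{cross}, in the sense that \(u<u'<v<v'\).
\end{itemize}

The first two are immediate from the definition. For (S3), list the edges
by increasing smaller end. Two edges then contribute no inversion if one
lies before the other, two if they are nested, and one if they cross.

\section{A Pigeonhole Lower Bound}\label{sec:lower}

\subsection{Signs in one ladder}

Let \(n\ge5\) be odd. The graph \(L_n\) consists of the cycle
\(1,2,\ldots,2n\), called the \emph{rim}, and the \emph{rungs}
\[
    r_a=\{a,a+n\},\qquad 1\le a<n .
\]
It is a M\"obius ladder with the rung \(\{n,2n\}\) left out, so that we can
later join copies at these two vertices. Deleting the ends of \(r_a\) from
the rim leaves two paths with \(n-1\) vertices each. As \(n-1\) is even,
there is a unique perfect matching \(M_a\) of \(L_n\) whose only rung is
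\(r_a\).

The next lemma is the classical parity obstruction for \(K_{3,3}\), which
goes back to P\'olya's permanent problem~\cite{Polya} and is also used in
\cite{PSodd}. The point here is that \(M_a\) and \(M_b\) always lie in a
common subdivided \(K_{3,3}\).

\begin{lemma}\label{lem:six}
Let \(a<b<n\) be odd positive integers. There are perfect matchings
\(N_1,\ldots,N_4\) of \(L_n\) such that every orientation \(D\) of \(L_n\)
satisfies
\[
    \sign_D(M_a)\,\sign_D(M_b)\prod_{s=1}^4\sign_D(N_s)=-1 .
\]
\end{lemma}

\begin{proof}
Let \(H\) consist of the rim and the rungs \(r_a,r_{a+1},r_b\); see
Figure~\ref{fig:ladder}. The ends of these rungs cut the rim into six
paths, whose lengths \(1\), \(b-a-1\) and \(n-(b-a)\), each occurring
twice, are odd. Replacing the paths by single edges gives a hexagon with
its three long diagonals, which is \(K_{3,3}\).

On each path, a perfect matching of \(H\) takes either the edges in odd
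positions, covering both ends, or those in even positions, covering
neither. So the perfect matchings of \(H\) correspond to the six perfect
matchings of \(K_{3,3}\), and they use \(0,0,1,1,1,3\) rungs. Two of them
are \(M_a\) and \(M_b\). Call the others \(N_1,\ldots,N_4\).

Each edge of \(K_{3,3}\) lies in two perfect matchings, so each edge of
\(H\) lies in two or four of our six. By (S1), the product of the six signs
does not depend on \(D\), and we may compute it by (S3). Rim edges cross
nothing and any two rungs cross. Hence the matching with three rungs has
sign \((-1)^3\), and the other five have sign \(1\).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,fill=white,
    inner sep=0pt,minimum size=13pt,font=\scriptsize}]
\draw[thick] (0,0) circle (1.9);
\foreach \i in {1,...,14}
    {\node (v\i) at ({90-360*(\i-1)/14}:1.9) {\i};}
\foreach \i/\j in {3/10,4/11,6/13} {\draw[gray!55] (v\i)--(v\j);}
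\foreach \i/\j in {1/8,2/9,5/12} {\draw[blue,very thick] (v\i)--(v\j);}
\end{tikzpicture}
\caption{The graph \(L_7\). For \(a=1\) and \(b=5\), the rim and the three
thick rungs form \(H\).}
\label{fig:ladder}
\end{figure}

\subsection{Disjoint ladders}

Let \(h_1,\ldots,h_4\) be the vectors
\[
    (-1,1,1,1),\quad(1,-1,1,1),\quad(1,1,-1,1),\quad(1,1,1,-1),
\]
familiar from Kasteleyn's four-Pfaffian formula for the
torus~\cite{Kasteleyn61}. They are pairwise orthogonal, and the entries of
each sum to \(2\). Every vector in \(\{\pm1\}^4\) whose entries have
product \(-1\) is \(\pm h_t\) for exactly one \(t\), namely the position of
its odd one out.

\begin{theorem}\label{thm:ladders}
Let \(g\ge1\) and \(n=2\cdot2^{4^g}+1\). If \(G\) has a spanning subgraph
consisting of \(g\) disjoint copies of \(L_n\), then \(\pf(G)\ge4^g\).
\end{theorem}

\begin{proof}
Number the vertices copy by copy, and suppose that \eqref{eq:coeff} holds
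with \(k<4^g\). Let \(D_{ij}\) be the restriction of \(D_i\) to the
\(j\)-th copy.

Fix \(j\). There are \(2^{4^g}>2^k\) odd indices \(a<n\), so two of them,
say \(a<b\), satisfy
\[
    \sign_{D_{ij}}(M_a)=\sign_{D_{ij}}(M_b)
    \qquad\text{for all }i=1,\ldots,k .
\]
Lemma~\ref{lem:six} now gives perfect matchings
\(N_{j,1},\ldots,N_{j,4}\) of the \(j\)-th copy whose signs have product
\(-1\) in each of \(D_{1j},\ldots,D_{kj}\). Thus, for every \(i\), there is
an index \(t(i,j)\) with
\[
    v_{ij}:=\bigl(\sign_{D_{ij}}(N_{j,s})\bigr)_{s=1}^4=\pm h_{t(i,j)} .
\]

Since \(k<4^g\), some \((t_1,\ldots,t_g)\in\{1,2,3,4\}^g\) differs from all
\(k\) tuples \((t(i,1),\ldots,t(i,g))\). So for each \(i\) there is a
\(j\) with \(\langle h_{t_j},v_{ij}\rangle=0\). Multiply equation
\eqref{eq:coeff} for the perfect matching
\(N_{1,s_1}\cup\cdots\cup N_{g,s_g}\) by
\(h_{t_1}(s_1)\cdots h_{t_g}(s_g)\), and sum over all
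\((s_1,\ldots,s_g)\in\{1,2,3,4\}^g\). By (S2) the sums factor, and we get
\[
    2^g=\sum_{i=1}^k c_i\prod_{j=1}^g\langle h_{t_j},v_{ij}\rangle=0,
\]
a contradiction.
\end{proof}

\section{Graph-Theoretic Consequences}\label{sec:consequences}

\subsection{Disjoint ladders and genus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(G\) be the disjoint union of \(g\) copies of \(L_n\), with \(n\) as in
Theorem~\ref{thm:ladders}, so that \(\pf(G)\ge4^g\). The graph \(L_n\)
minus the edge \(\{1,2n\}\) is planar: draw the path \(1,\ldots,n\) above
the path \(n+1,\ldots,2n\) with the rungs vertical, and take the edge
\(\{n,n+1\}\) over the top and around the left side. Thus \(G\) is a planar
graph plus \(g\) edges. Adding one handle for each of these edges gives
\(\gamma(G)\le g\).
\end{proof}

\subsection{Matching-covered graphs of genus \texorpdfstring{\(g\)}{g}}

We join the blocks in a ring, as Pant and Singh do with theirs.

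\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Form \(G_g\) from the same \(g\) ladders by joining vertex \(n\) of copy
\(j\) to vertex \(2n\) of copy \(j+1\), for every \(j\) modulo \(g\). This
graph is connected and cubic. It is bipartite, since every edge joins an
odd vertex to an even one. By K\"onig's theorem, the edges of a regular
bipartite graph can be partitioned into perfect matchings
(see~\cite{LP}), so \(G_g\) is matching-covered.

In the plane drawing above, both \(n\) and \(2n\) lie on the outer face.
We can therefore place \(g\) such drawings in a ring and add the joining
edges without crossings. Again \(g\) handles restore the missing edges, so
\(\gamma(G_g)\le g\). Theorem~\ref{thm:ladders} and \eqref{eq:upper} give
\[
    4^g\le\pf(G_g)\le4^{\gamma(G_g)}\le4^g,
\]
and equality holds throughout.
\end{proof}

\subsection{Complete bipartite and complete graphs}

Nothing above depends on this subsection, which supplies bounds in terms of
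the number of vertices. Part (i) below is due to Pant and Singh~\cite{PS},
and its proof is theirs with the two case analyses removed. Part (ii) is
weaker for small \(n\), but it raises the exponential rate from
\((8/3)^{1/3}\approx1.387\) to \(\sqrt2\approx1.414\). The symbol
\(\circ\) denotes the entrywise product.

\begin{theorem}\label{thm:matrix}
Let \(A\) be an \(n\times n\) matrix of distinct variables, and suppose
that \(\per(A)=\sum_{i=1}^k c_i\det(S_i\circ A)\) with \(c_i\in\mathbb R\)
and \(S_i\in\{\pm1\}^{n\times n}\). Then
\[
    \textup{(i)}\quad k\ge\left(\frac83\right)^{\lfloor n/3\rfloor},
    \qquad\qquad
    \textup{(ii)}\quad
    k\ge\beta_n:=2^{-\lfloor n/2\rfloor}\binom{n}{\lfloor n/2\rfloor}.
\]
Both bounds also hold for \(\pf(K_{n,n})\) and \(\pf(K_{2n})\).
\end{theorem}

\begin{proof}
(i) Substitute for \(A\) a block diagonal matrix made of
\(r=\lfloor n/3\rfloor\) independent uniformly random \(3\times3\) sign
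matrices and an identity matrix of order \(n-3r\). The six terms in the
permanent of a random block have product \(1\), so they cannot be three
\(1\)'s and three \(-1\)'s. Hence \(\per(A)\ne0\), and some
\(\det(S_i\circ A)\) is nonzero. For fixed \(i\), the random blocks of
\(S_i\circ A\) are again independent and uniform. Up to sign there are four
possible columns, and a nonsingular block needs three different ones, which
happens with probability \(\frac34\cdot\frac24=\frac38\). The union bound
gives \(k(3/8)^r\ge1\).

(ii) We have \(\beta_1=\beta_2=1\), so let \(n\ge3\) and use induction.
Each \(S_i\) divides the columns into two classes according to the product
of their first two entries, and so separates at most
\(\lfloor n/2\rfloor\lceil n/2\rceil\) pairs of columns. Some pair is
therefore separated by at most
\[
    k\,\frac{\lfloor n/2\rfloor\lceil n/2\rceil}{\binom n2}
    =k\,\frac{\beta_{n-2}}{\beta_n}
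\]
of the \(S_i\). Substitute the indicator vector of this pair for each of
the first two rows of \(A\), and let a prime denote deletion of these two
rows and two columns. Then \(\per(A)\) becomes \(2\per(A')\). The
determinant \(\det(S_i\circ A)\) becomes \(\pm2\det(S_i'\circ A')\) if
\(S_i\) separates the pair, and \(0\) otherwise. By induction,
\(k\beta_{n-2}/\beta_n\ge\beta_{n-2}\), as required.

Finally, take a representation \eqref{eq:rep} for \(K_{n,n}\) or
\(K_{2n}\), and set all variables outside a spanning \(K_{n,n}\) to zero.
The left side becomes \(\per(A)\). Each Pfaffian becomes
\(\pm\det(S_i\circ A)\) for a sign matrix \(S_i\), by the standard identity
\(\Pf\left(\begin{smallmatrix}0&C\\-C^T&0\end{smallmatrix}\right)
=(-1)^{n(n-1)/2}\det C\).
\end{proof}

\section{Discussion}

The bound of Galluccio--Loebl and Tesler is attained in every genus, and in
particular every power of four is a Pfaffian number. The proof of
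Theorem~\ref{thm:ladders} needs only \(2^g\ne0\), so the lower bound holds
for coefficients \(c_i\) in any field of characteristic other than two.

We do not know how small a graph of genus \(g\) and Pfaffian number \(4^g\)
can be, and in particular whether a number of vertices polynomial in \(g\)
is enough. The growth rates of \(\pf(K_{n,n})\) and \(\pf(K_{2n})\), asked
for in \cite{PS}, also remain open.

\end{document}
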